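\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}
\newtheorem{open}{Open Problem}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\boxi}{box}

\title{On the Recognition of Bounded-Bandwidth Graphs with Boxicity~3}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
The \emph{boxicity} of a graph is the smallest $d$ such that the graph is the
intersection graph of axis-parallel boxes in $\mathbb{R}^d$.
Adiga, Chitnis, and Saurabh conjectured in 2010 that computing the boxicity is
NP-hard for graphs of bounded treewidth. Bruhn, Chopin, Joos, and Schaudt
strengthened the conjecture to graphs of bounded bandwidth.
This paper proves both conjectures.
We show that deciding whether a graph has boxicity at most~$3$ is NP-complete
(i)~for graphs that become disjoint unions of paths after deleting nine
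vertices, and hence for graphs of pathwidth at most~$10$; (ii)~for graphs of
bounded bandwidth.
Moreover, we show that computing the dimension of a poset is NP-hard even if
the poset has height~$2$ and its cover graph has bounded bandwidth.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{$d$-box representation} of a graph assigns to each vertex a product of
$d$ closed intervals such that two vertices are adjacent exactly if their
boxes intersect. The least $d$ for which a graph~$G$ has such a representation
is its \emph{boxicity} $\boxi(G)$, introduced by Roberts~\cite{Rob69}. Its
counterpart in order theory is the \emph{dimension} of a poset, the least
number of linear orders whose intersection is the poset.

In 1982, Yannakakis~\cite{Yan82} proved that recognizing graphs of boxicity at
most~$3$ and posets of dimension at most~$3$ is NP-complete.
Kratochv\'il~\cite{Kra94} proved the same for boxicity at most~$2$.
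On the other hand, boxicity is small on tree-like graphs: it exceeds the
treewidth by at most two~\cite{CS07}. Similarly, the dimension of a poset is
bounded in terms of its height and the treewidth of its cover
graph~\cite{JMMTWW16}. This raises the question whether the two parameters can
be computed efficiently when the treewidth is bounded.

Adiga, Chitnis, and Saurabh~\cite{ACS10} showed that computing the boxicity is
fixed-parameter tractable with respect to the vertex cover number, and they
conjectured that it is NP-hard for graphs of constant treewidth.
Bruhn, Chopin, Joos, and Schaudt~\cite{BCJS16} extended the algorithm to the
cluster vertex deletion number. They also showed that, for bounded pathwidth,
the boxicity can be approximated in polynomial time with an additive error
of~$1$. As evidence for the conjecture, they constructed graphs of bounded
bandwidth whose optimal representations necessarily have many overlapping
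intervals, and they proposed that the problem is NP-hard even for bounded
bandwidth. Very recently, Depian, Ganian, Greilhuber, Gr\"undel, and
Wietheger~\cite{DGGGW26} obtained a fixed-parameter algorithm with respect to
treedepth. To our knowledge, both conjectures have remained open.

The analogous question for queue layouts was answered by Bekos et
al.~\cite{BDF26}, who proved that recognizing graphs with queue number~$1$ is
NP-hard for outerplanar graphs of pathwidth at most~$5$. They reduce from
\textsc{3-Partition}. A number~$s$ becomes a gadget that uses up $s$ levels of
the layout, the levels are divided into pockets of equal size, and there are
just enough levels for all gadgets. The pathwidth stays small because the
gadgets compete for levels without being joined to the pockets. We carry this
idea over to box representations.

\subparagraph{Our Contribution.}
First, we prove the conjecture of Adiga, Chitnis, and Saurabh; see
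\cref{sec:pathwidth}.

\begin{restatable}{theorem}{thmpathwidth}\label{thm:pathwidth}
Deciding whether a graph has boxicity at most~$3$ is NP-complete, even for
graphs that become disjoint unions of paths after deleting nine vertices. In
particular, it is NP-complete for graphs of pathwidth at most~$10$.
\end{restatable}

This reduction, like the one in~\cite{BDF26}, relies on a few vertices of high
degree. Our main result does without them and proves the conjecture of Bruhn et
al.; see \cref{sec:bandwidth}.

\begin{restatable}{theorem}{thmbandwidth}\label{thm:bandwidth}
For every fixed $d\ge3$, there is a constant $w_d$ such that deciding whether a
graph of bandwidth at most~$w_d$ has boxicity at most~$d$ is NP-complete.
\end{restatable}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the additive error in~\cite{BCJS16}
cannot be avoided, and the algorithm of~\cite{DGGGW26} cannot be extended from
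treedepth to pathwidth. In terms of parameterized complexity, the two theorems
give the following.

\begin{corollary}
Computing the boxicity is paraNP-hard with respect to bandwidth plus boxicity,
and also with respect to feedback vertex number plus pathwidth plus boxicity.
\end{corollary}

Finally, the same construction applies to posets. We are not aware of an
earlier hardness result for cover graphs of bounded treewidth.

\begin{restatable}{theorem}{thmposet}\label{thm:poset}
There is a constant $w$ such that deciding whether a poset has dimension at
most~$6$ is NP-complete, even for posets of height~$2$ whose cover graph has
bandwidth at most~$w$.
\end{restatable}

A box representation has no levels, so we create them: a long path winds around
an axis, and each of its turns is a level. The number gadgets are paths that
have to wind in step with it. Apart from the scheme of~\cite{BDF26}, we use
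three earlier ideas. Bodlaender and de Fluiter~\cite{BdF96} encoded
\textsc{3-Partition} by periodically colored paths that advance in step, in
their hardness proof for intervalizing colored graphs. Bruhn et
al.~\cite{BCJS16} propagated the roles of the coordinates along a chain of
bounded bandwidth. The poset that we associate with a graph was used by Adiga,
Bhowmick, and Chandran~\cite{ABC11}. The main new ingredient is a scaffold of
bounded bandwidth that forces arbitrarily many boxes to overlap in all
coordinates but one, while leaving their order in that coordinate free.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and $[k]$ stands for $\{1,\dots,k\}$.
Intervals are closed and nonempty unless stated otherwise; a single point is an
interval. Distances between points are measured in the maximum norm, and
$e_1,\dots,e_d$ are the unit vectors of $\mathbb{R}^d$.

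\subparagraph*{Width Parameters.}
A graph has \emph{bandwidth} at most $w$ if its vertices can be numbered by
distinct integers such that the numbers of adjacent vertices differ by at
most~$w$. The treewidth of a graph is at most its pathwidth, which is at most
its bandwidth. A graph of bandwidth~$w$ has maximum degree at most~$2w$.

\subparagraph*{Interval Assignments.}
An \emph{assignment} of a graph $G$ maps every vertex~$v$ to an interval $I(v)$
such that adjacent vertices receive intersecting intervals. We write
$u\prec v$ if $\max I(u)<\min I(v)$, and we say that $I$ \emph{separates} $u$
and $v$ if $u\prec v$ or $v\prec u$. The \emph{mirror image} of~$I$ is the
assignment $v\mapsto -I(v)$. A $d$-box representation is the same as a list of
$d$ assignments such that every non-edge is separated by at least one of them.
Two non-edges \emph{conflict} if they are the diagonals of an induced
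$4$-cycle. We will often use the following standard facts.

\begin{observation}\label{obs:basic}
Every assignment $I$ has the following properties.
\begin{enumerate}
\item[(a)] If $u\prec v$ and $x$ is adjacent to $u$ and $v$, then
  $I(x)\supseteq[\max I(u),\min I(v)]$.
\item[(b)] Of two conflicting non-edges, $I$ separates at most one.
\item[(c)] If $u\prec v$, if $uu'$ and $vv'$ are edges, and if $I$ separates
  $u'$ and $v'$, then $u'\prec v'$.
\end{enumerate}
\end{observation}

Indeed, (a) holds since $I(x)$ is convex, and (b) follows from~(a). For~(c),
note that a point of $I(u)\cap I(u')$ lies to the left of a point of
$I(v)\cap I(v')$.

\subparagraph*{Posets.}
A \emph{realizer} of a poset $P$ is a list of linear extensions whose
intersection is~$P$, and $\dim(P)$ is the least length of a realizer. The
\emph{height} of $P$ is the size of a largest chain. If $P$ has height~$2$,
then its \emph{cover graph} joins all pairs of comparable elements.

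All decision problems in this paper belong to NP: a certificate is a realizer
or, for boxicity, the order of the interval endpoints in each coordinate.

\section{Encoding \textsc{3-Partition} by Paths}\label{sec:paths}

All our reductions start from the following problem.

\begin{center}
\fbox{\begin{tabular}{@{}l@{~~}p{0.8\textwidth}@{}}
\textsf{\bfseries Problem:} & \textsc{3-Partition}\\
\textsf{\bfseries Input:} & A multiset $S=\{s_1,\dots,s_{3m}\}$ of positive
integers with sum $mB$, where $B$ is an integer and $B/4<s_p<B/2$ for all
$p\in[3m]$.\\
\textsf{\bfseries Question:} & Can $S$ be split into $m$ parts, each of
sum~$B$?
\end{tabular}}
\end{center}

The problem is NP-hard even if the numbers are written in unary~\cite{GJ79}.
Every part of a solution is a triple. From now on, we fix an instance~$S$ and
set $n=m(B+1)$.

Let $H$ be the disjoint union of the following paths. The \emph{frame} is a
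path $f_0f_1\dots f_{4n}$. For $p\in[3m]$, the \emph{number gadget} of $s_p$ is
a path $g^p_0g^p_1\dots g^p_{4s_p}$. We call the vertex $f_{4j}$ a
\emph{separator} if $j$ is a multiple of $B+1$, and a \emph{level} otherwise.
In particular, $f_0$ and $f_{4n}$ are separators. The $B$ levels between two
consecutive separators form a \emph{pocket}.

Our first lemma lists the conditions that the reductions have to enforce.

\begin{lemma}\label{lem:packing}
Suppose that there are an assignment $I$ of $H$ and pairwise disjoint intervals
$U_1,\dots,U_{3m}$ such that, for every $p\in[3m]$,
\begin{description}
\item[(P1)] $I$ separates $f_j$ and $g^p_k$ whenever $j\equiv k\pmod 4$,
\item[(P2)] $f_0\prec g^p_0\prec f_{4n}$, and
\item[(P3)] $U_p$ intersects $I(g^p_k)$ whenever $k\equiv0\pmod4$, and $U_p$
  does not contain the interval of any separator.
\end{description}
Then $S$ is a yes-instance.
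\end{lemma}

\begin{proof}
Fix $p$ and write $g_k=g^p_k$. By (P1) and (P2), there is a
$j\in\{0,\dots,n-1\}$ with $f_{4j}\prec g_0\prec f_{4j+4}$. We now walk along
the frame and the gadget simultaneously. By (P1) and \cref{obs:basic}(c), each
of the relations $f_{4j+k}\prec g_k$ and $g_k\prec f_{4j+4+k}$ holds for all
$k\ge0$ for which its two vertices exist. Hence,
\[
  g_{4k-4}\prec f_{4(j+k)}\prec g_{4k}
  \qquad\text{for } 1\le k\le\min\{s_p,\,n-j\}.
\]
By (P3), $U_p$ contains $I(f_{4(j+k)})$ for each such $k$, and so $f_{4(j+k)}$
is not a separator. Since $f_{4n}$ is a separator, we get $s_p<n-j$. Thus,
$U_p$ contains the intervals of $s_p$ levels of a single pocket. We put $s_p$
into this pocket.

As $U_1,\dots,U_{3m}$ are pairwise disjoint, no level is used by two gadgets.
Therefore, the numbers in each of the $m$ pockets sum to at most~$B$. Their
total is $mB$, so each of these sums equals~$B$.
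\end{proof}

Conversely, a solution yields an assignment with somewhat stronger properties.

\begin{lemma}\label{lem:standard}
If $S$ is a yes-instance, then $H$ has an assignment $I$ with $I(f_0)=[-1,1]$,
$I(f_{4n})=[4n,4n+2]$, and $I(f_j)=[j,j+1]$ for $0<j<4n$, such that
\begin{description}
\item[(S1)] two vertices of the same path have intersecting intervals only if
  they are adjacent,
\item[(S2)] the intervals of each number gadget lie in $[5/4,\,4n-2]$ and are
  disjoint from those of all other number gadgets and of all separators, and
\item[(S3)] $I(g^p_k)$ intersects $I(f_j)$ only if $j\equiv k+1$ or
  $j\equiv k+2\pmod 4$.
\end{description}
\end{lemma}

\begin{proof}
Let $s_p$ be the $h$-th number in the $i$-th triple of a solution, and let
$\sigma$ be the sum of the $h-1$ numbers before it in this triple. Set
\[
  o_p=4\bigl((i-1)(B+1)+\sigma\bigr)+1+h/4 .
\]
Let $I(g^p_k)=[o_p+k,\,o_p+k+1]$ for $k<4s_p$, and let the last vertex of the
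gadget receive the point $o_p+4s_p$. Then (S1) holds.

The gadget covers $[o_p,o_p+4s_p]$. The three gadgets of the $i$-th triple
follow each other with gaps of length $1/4$. The first starts at
$4(i-1)(B+1)+5/4$, and the third ends at $4i(B+1)-9/4$. This gives (S2).
Finally, up to a shift by a multiple of~$4$, the interval $I(g^p_k)$ lies in
the open interval $(k+1,k+3)$. This gives (S3).
\end{proof}

\section{Complexity of the Recognition Problem for Bounded Pathwidth}
\label{sec:pathwidth}

In this section, we enforce (P1)--(P3) with nine additional vertices. They make
the frame wind along the walls of a square tube, while every box of a number
gadget reaches from the axis of the tube to one of its four edges.

\thmpathwidth*

\begin{proof}
Let $q_0=(3,3)$, $q_1=(-3,3)$, $q_2=(-3,-3)$, and $q_3=(3,-3)$, with indices
taken modulo~$4$. We associate a possibly degenerate rectangle $R(v)$ with each
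vertex $v$ of~$H$:
\begin{itemize}
\item $R(f_j)=[-3,3]^2$ if $f_j$ is a separator,
\item $R(f_j)$ is the segment $q_jq_{j+1}$ otherwise, and
\item $R(g^p_k)$ is the square with opposite corners $(0,0)$ and $q_k$.
\end{itemize}
Write $Y(v)\times Z(v)=R(v)+[-1,1]^2$. Two of these enlarged rectangles
intersect if and only if the original ones do. Let $J_1=[-5,-4]$,
$J_2=[-2,-1]$, $J_3=[1,2]$, and $J_4=[4,5]$.

We obtain $G$ from $H$ by adding an \emph{anchor gadget} with vertices
$y_1,\dots,y_4$, $z_1,\dots,z_4$, and~$c$. Every $y_i$ is adjacent to
every~$z_j$. A vertex $v$ of $H$ is adjacent to $y_i$ if $Y(v)$
intersects~$J_i$, and to $z_i$ if $Z(v)$ intersects~$J_i$. The vertex $c$ is
adjacent to all other vertices except $f_0$ and~$f_{4n}$. The construction
takes polynomial time.

\subparagraph*{Constant Pathwidth.}
Deleting the anchor gadget leaves the disjoint union of paths~$H$. Adding its
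nine vertices to all bags of a width-$1$ path decomposition of $H$ shows that
$G$ has pathwidth at most~$10$.

\subparagraph*{\textsc{3-Partition} of $S$ $\Rightarrow$ $3$-box representation
of $G$.}
Take $I$ from \cref{lem:standard}, and let $X=[-1,4n+2]$. We represent a vertex
$v$ of $H$ by $I(v)\times Y(v)\times Z(v)$, the vertex $y_i$ by
$X\times J_i\times[-5,5]$, the vertex $z_i$ by $X\times[-5,5]\times J_i$, and
$c$ by $[5/4,4n-1]\times[-5,5]^2$. By the definition of~$G$, all pairs that
involve the anchor gadget are represented correctly.

Adjacent vertices of $H$ have intersecting intervals, and their rectangles
share a corner $q_j$ or the origin. Non-adjacent vertices of $H$ have disjoint
intervals by (S1) and (S2), except possibly for a pair $f_j,g^p_k$ in which
$f_j$ is not a separator. The rectangles of such a pair intersect only if
$j\equiv k$ or $j\equiv k-1\pmod4$, and then the intervals are disjoint
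by~(S3).

\subparagraph*{$3$-box representation of $G$ $\Rightarrow$ \textsc{3-Partition}
of $S$.}
Consider three groups of non-edges: the single pair $f_0f_{4n}$, the three
pairs $y_iy_{i+1}$, and the three pairs $z_iz_{i+1}$. Any two non-edges from
different groups conflict. By \cref{obs:basic}(b), different groups use
different coordinates, so each group uses exactly one. We may assume that the
second coordinate separates all pairs $y_iy_{i+1}$ and that the third separates
all pairs $z_iz_{i+1}$. Let $I$ be the assignment in the first coordinate.

Set $R(c)=[-3,3]^2$. Let $u,v\in V(H)\cup\{c\}$ be such that $R(u)$ and $R(v)$
share a point of $\{-3,0,3\}^2$. Then there are $i$ and $j$ such that both $u$
and $v$ are adjacent to $y_i$, $y_{i+1}$, $z_j$, and $z_{j+1}$. By
\cref{obs:basic}(a), their boxes overlap in the second and in the third
coordinate. Hence, if $u$ and $v$ are not adjacent, then $I$ separates them.

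This yields (P1), because $R(f_j)$ and $R(g^p_k)$ share $q_j$ if
$j\equiv k\pmod4$. Let $U_p$ be the union of the intervals of the number gadget
of $s_p$. It is an interval since the gadget is connected. The rectangles of
all separators and of all vertices of number gadgets contain the origin. Thus,
the intervals $U_p$ are pairwise disjoint and satisfy (P3).

It remains to show (P2). The intervals of $f_0$, $f_{4n}$, and $c$ are pairwise
disjoint. If $I(f_{4n})$ were the middle one, it would intersect $I(f_1)$,
since $f_1$ is adjacent to $f_0$ and~$c$. But $I$ separates $f_1$ and $f_{4n}$.
Likewise, $I(f_0)$ is not the middle one, because of $f_{4n-1}$. After possibly
mirroring~$I$, we thus have $f_0\prec c\prec f_{4n}$. The vertex $g^p_0$ is
adjacent to~$c$ and separated from $f_0$ and $f_{4n}$, which gives (P2). Now
\cref{lem:packing} applies.
\end{proof}

\section{Complexity of the Recognition Problem for Bounded Bandwidth}
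\label{sec:bandwidth}

The anchor gadget has two tasks. The vertex $c$ keeps the number gadgets inside
the frame, and the other eight vertices force overlaps in all coordinates but
the first. We hand the first task to a funnel gadget (\cref{sub:funnel}). For
the second, we choose rectangles that overlap in their centers but have nearly
private corners (\cref{sub:sections}), and we hold these corners in place with a
scaffold (\cref{sub:scaffold}). In \cref{sub:wrapup}, we prove
\cref{thm:bandwidth,thm:poset}. Throughout, $d\ge3$ is fixed.

\subsection{Shadows and the Funnel Gadget}\label{sub:funnel}

We extend $H$ to a graph $H^+$. Number the vertices of $H$ path by path and in
order along each path, skipping one number between two paths. Start with the
frame, so that $f_j$ gets the number $j+1$. We call the number of $v$ its
\emph{position} $\pos(v)$, and we let $T$ be the largest position. Two vertices
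are \emph{close} if their positions differ by at most~$1$.

The vertices $f_j$ and $g^p_j$ receive the \emph{color} $j\bmod4$. For each
vertex $v$ that is a separator or belongs to a number gadget, we add a
\emph{shadow} $v^*$ with color~$4$ and position $\pos(v)$. The pairs of colors
$\{0,1\}$, $\{1,2\}$, $\{2,3\}$, $\{3,0\}$, and $\{0,4\}$ are \emph{linked}.
Two colored vertices are adjacent in $H^+$ if they are close and their colors
are equal or linked. Note that $H$ is an induced subgraph of $H^+$, that the
shadows of a number gadget form a path, and that a vertex of color~$0$ is
adjacent to its shadow if it has one.

The \emph{funnel gadget} consists of uncolored vertices $\ell_t$, $c_t$, and
$r_t$ with position~$t$, for every $t\in[T]$. We add the following edges:
\begin{itemize}
\item $c_t\ell_t$ and $c_tr_t$ for $t\in[T]$;
\item $\ell_t\ell_{t+1}$, $c_tc_{t+1}$, $r_tr_{t+1}$, $c_t\ell_{t+1}$, and
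  $c_tr_{t+1}$ for $t\in[T-1]$;
\item $vc_t$ for every vertex $v$ of color~$0$ and every $c_t$ close to $v$;
\item $f_0\ell_t$ for every $\ell_t$ close to $f_0$, and $f_{4n}r_t$ for every
  $r_t$ close to $f_{4n}$.
\end{itemize}
This completes $H^+$. Two of its vertices are \emph{rivals} if they are not
adjacent and either have the same color or are close vertices of the funnel
gadget.

\begin{lemma}\label{lem:rivals}
If some assignment $I$ of $H^+$ separates all pairs of rivals, then $S$ is a
yes-instance.
\end{lemma}

\begin{proof}
We verify the conditions of \cref{lem:packing}. Vertices of different paths of
$H$ are not close, so (P1) holds. Let $U_p$ be the union of the intervals of
the shadows of the number gadget of~$s_p$. This is an interval, and it
intersects $I(g^p_k)$ for $k\equiv0\pmod4$. Shadows that come from different
paths are rivals. Hence, the intervals $U_p$ are pairwise disjoint, and they
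avoid $I(v^*)$ for every separator~$v$. Since $I(v)$ intersects $I(v^*)$, we
obtain (P3).

For (P2), note that $\ell_1$ and $r_1$ are rivals of $c_2$. Suppose that they
lie on the same side of~$c_2$. By symmetry, we may assume that
$\max I(\ell_1)\le\max I(r_1)<\min I(c_2)$. As $\ell_2$ is adjacent to $\ell_1$
and~$c_2$, its interval contains $\max I(r_1)$. This is impossible since
$\ell_2$ and $r_1$ are rivals.

After possibly mirroring $I$, we therefore have $\ell_1\prec c_2\prec r_1$. By
\cref{obs:basic}(c) and induction, $\ell_t\prec c_{t+1}\prec r_t$ for all
$t\in[T-1]$. Since $c_t$ is adjacent to $\ell_t$ and $r_t$, \cref{obs:basic}(a)
gives $I(c_{t+1})\subseteq I(c_t)$.

Let $t=\pos(g^p_0)$, so $t>4n+2$. Then $I(g^p_0)$ contains a point $x$ of
$I(c_t)\subseteq I(c_{4n+2})\subseteq I(c_2)$. As $f_0$ is adjacent to
$\ell_1$, its interval has a point to the left of~$x$. As $f_{4n}$ is adjacent
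to $r_{4n+1}$, its interval has a point to the right of~$x$. Together with
(P1), this gives (P2).
\end{proof}

\subsection{Cross-Sections}\label{sub:sections}

Let $N=4T+4$. For $i,j\in\{0,\dots,4\}$ and $\theta\in\{0,\dots,N\}$, define
\[
  \xi_i(\theta)=
  \begin{cases}
    iN+\theta & \text{if $i$ is even,}\\
    (i+1)N-\theta & \text{if $i$ is odd,}
  \end{cases}
  \qquad\text{and}\qquad
  X_{i,j}(\theta)=\bigl(\xi_i(\theta),\xi_j(\theta)\bigr).
\]
As $\theta$ varies, $X_{i,j}(\theta)$ runs through the lattice points on a
diagonal of the square $[iN,(i+1)N]\times[jN,(j+1)N]$. We call this sequence
\emph{diagonal $(i,j)$}. If two of the squares share a side, then their
diagonals share an endpoint.

Each color has a \emph{cell}:
\[
\begin{array}{c|ccccc}
\text{color} & 0&1&2&3&4\\\hline
\text{cell } (i,j) & (1,2)&(0,1)&(1,0)&(2,1)&(0,3)
\end{array}
\]
The cells of linked colors differ by exactly~$1$ in both entries. The cells of
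any other two distinct colors differ by at least~$2$ in some entry.

For a vertex $v$ of $H^+$, let $\theta_v=4\pos(v)$, so
$4\le\theta_v\le N-4$. If the color of $v$ has the cell $(i,j)$, we set
\[
  R(v)=[\xi_i(\theta_v),\xi_{i+1}(\theta_v)]\times
       [\xi_j(\theta_v),\xi_{j+1}(\theta_v)].
\]
This rectangle has the center $((i+1)N,(j+1)N)$. Since $i+j$ is odd, one of its
sides grows and the other shrinks as $\theta_v$ increases. If $v$ belongs to
the funnel gadget, then $R(v)$ is the single point $X_{2,3}(\theta_v)$. In both
cases, the \emph{cross-section} of $v$ is
\[
  Y(v)\times Z(v)=R(v)+[-3,3]^2 .
\]
It lies in an open square, which we call the \emph{home} of~$v$. The home is
$(iN,(i+2)N)\times(jN,(j+2)N)$ for a colored vertex and $(2N,3N)\times(3N,4N)$
for a funnel vertex.

Let $\tau(y)$ be the distance from $y$ to the nearest multiple of $2N$. The
function $\tau$ is $1$-Lipschitz, and $\tau(\xi_i(\theta))=\theta$. On
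$[\xi_i(\theta),\xi_{i+1}(\theta)]$, it is at most $\theta$ if $i$ is odd and
at least $\theta$ if $i$ is even. Hence, every point $(y,z)\in R(v)$ satisfies
\begin{align}
 \tau(y)\le\theta_v\le\tau(z) &\qquad
   \text{if $v$ has color $0$ or $2$ or is a funnel vertex,}\label{eq:A}\\
 \tau(z)\le\theta_v\le\tau(y) &\qquad
   \text{if $v$ has color $1$, $3$, or $4$ or is a funnel vertex.}\label{eq:B}
\end{align}

We call two vertices \emph{compatible} if their colors are linked, or if one is
a funnel vertex and the other is a funnel vertex or has color~$0$.

\begin{lemma}\label{lem:sections}
The cross-sections of two vertices $u$ and $v$ of $H^+$ intersect if and only
if $u$ and $v$ have the same color or are compatible and close. In particular,
they intersect if $uv$ is an edge.
\end{lemma}

\begin{proof}
Cross-sections of the same color have the same center. If $u$ and $v$ are
neither of the same color nor compatible, then their homes are disjoint.

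Now let $u$ and $v$ be compatible. We may assume that \eqref{eq:A} applies
to~$u$ and \eqref{eq:B} applies to~$v$. If the cross-sections intersect, there
are points $(y,z)\in R(u)$ and $(y',z')\in R(v)$ at distance at most~$6$. Then
\[
 \theta_v\le\tau(y')\le\tau(y)+6\le\theta_u+6
 \quad\text{and}\quad
 \theta_u\le\tau(z)\le\tau(z')+6\le\theta_v+6 ,
\]
so $u$ and $v$ are close. Conversely, by the choice of the cells, there are $i$
and $j$ with $X_{i,j}(\theta_u)\in R(u)$ and $X_{i,j}(\theta_v)\in R(v)$. If
$u$ and $v$ are close, these points have distance at most~$4$, so the
cross-sections intersect.
\end{proof}

\subsection{The Scaffold}\label{sub:scaffold}

The \emph{lift} of a point $(y,z)$ is the point
$(0,y,z,\dots,z)\in\mathbb{R}^d$. We call the lift of $X_{i,j}(\theta)$ a
\emph{guide point} with \emph{parameter}~$\theta$. Let $K$ be the set of points
of $\mathbb{Z}^d$ at distance at most~$1$ from a guide point. Consecutive guide
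points of a diagonal have distance~$1$, and the $25$ diagonals are connected
through their endpoints. Hence, any two points of $K$ are joined within $K$ by
a sequence of steps~$\pm e_k$.

The \emph{scaffold} has a vertex for every point $a\in\mathbb{Z}^d$ at distance
at most~$3$ from a guide point. The \emph{cube} of $a$ is $a+[-1,1]^d$. Two
scaffold vertices are adjacent if their cubes intersect, that is, if their
distance is at most~$2$.

The graph $G_d$ consists of $H^+$, the scaffold, and the following edges between
them. A vertex $v$ of $H^+$ is adjacent to a scaffold vertex $a$ if the cube of
$a$ intersects
\[
  (0,1)\times Y(v)\times Z(v)^{d-2},
\]
where $(0,1)$ is the open unit interval. For fixed $d$, the graph $G_d$ can be
constructed in polynomial time.

\begin{lemma}\label{lem:bw}
The graph $G_d$ has bandwidth at most $w_d=9\,(25\cdot7^d+5)$.
\end{lemma}

\begin{proof}
Label each vertex $v$ of $H^+$ with $\theta_v$. For each scaffold vertex,
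choose a guide point at distance at most~$3$, and use its parameter as the
label. Every label occurs at most $25\cdot7^d+5$ times.

Adjacent vertices of $H^+$ are close, so their labels differ by at most~$4$.
The guide points chosen for adjacent scaffold vertices have distance at
most~$8$. Since $\tau$ is $1$-Lipschitz, their parameters differ by at
most~$8$. Finally, let $v\in V(H^+)$ be adjacent to a scaffold vertex whose
guide point is the lift of $X_{i,j}(\theta)$. Then $X_{i,j}(\theta)$ has
distance at most $3+1+3=7$ from a point $(y,z)\in R(v)$. Thus, both $\tau(y)$
and $\tau(z)$ differ from $\theta$ by at most~$7$. By \eqref{eq:A}
or~\eqref{eq:B}, so does~$\theta_v$. Numbering the vertices in the order of
their labels proves the lemma.
\end{proof}

To treat graphs and posets together, we use the following notion. A
\emph{two-sided cover} of $G_d$ is a list of $2d$ assignments such that, for
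every ordered pair $(u,v)$ of distinct non-adjacent vertices, $u\prec v$ holds
in at least one of them. Every non-edge is then separated by at least two
members of the list. The $d$ assignments of a $d$-box representation and their
mirror images form a two-sided cover.

\begin{lemma}\label{lem:rigid}
Every two-sided cover of $G_d$ contains an assignment that separates all pairs
of rivals.
\end{lemma}

\begin{proof}
For $a\in K$ and $k\in[d]$, the pair $A_k(a)=\{a-e_k,\,a+2e_k\}$ is a non-edge
of the scaffold. Let $\Lambda_k(a)$ be the set of members of the cover that
separate it.

\subparagraph*{Step 1: $\Lambda_k(a)$ does not depend on $a$.}
The non-edges $A_1(a),\dots,A_d(a)$ pairwise conflict. By \cref{obs:basic}(b),
the sets $\Lambda_1(a),\dots,\Lambda_d(a)$ are pairwise disjoint. Each has at
least two elements, so they partition the cover into $d$ pairs.

Let $a$ and $a'=a+e_h$ belong to $K$, and let $k\ne h$. We claim that $A_k(a')$
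conflicts with $A_i(a)$ for every $i\ne k$. Indeed, a point of the former and a
point of the latter differ by $e_h+\beta e_k-\alpha e_i$ with
$\alpha,\beta\in\{-1,2\}$. This vector is nonzero, and its entries have
absolute value at most~$2$, also if $i=h$. It follows that
$\Lambda_k(a')=\Lambda_k(a)$ for all $k\ne h$, and then also for $k=h$. Since
$K$ is connected, we may write $\Lambda_k$ for $\Lambda_k(a)$.

\subparagraph*{Step 2: Marks.}
Fix $k\ge2$ and $I\in\Lambda_k$. By \cref{obs:basic}(c) and the connectivity
of~$K$, all pairs $A_k(a)$ are oriented in the same way. Mirroring does not
change which pairs $I$ separates, so we may assume that $a-e_k\prec a+2e_k$ for
all $a\in K$. We define the \emph{mark} of a guide point $a$ as
$\gamma(a)=\max I(a-e_k)$. Marks have two properties.
\begin{description}
\item[(M1)] If $a$ and $a'$ are guide points at distance~$1$ with
  $a'_k=a_k+1$, then $\gamma(a)<\gamma(a')$.
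\item[(M2)] If $v\in V(H^+)$ and the guide point $a$ is the lift of a point at
  distance at most~$2$ from $R(v)$, then $\gamma(a)\in I(v)$.
\end{description}
In (M1), the vertices $a+2e_k$ and $a'-e_k$ are adjacent, and so
$\gamma(a)<\min I(a+2e_k)\le\max I(a'-e_k)=\gamma(a')$. In (M2), the points
$a+e_1/2$ and $a+e_k+e_1/2$ lie in $(0,1)\times Y(v)\times Z(v)^{d-2}$. The
first lies in the cube of $a-e_k$, and the second lies in the cube of
$a+2e_k$. Hence, $v$ is adjacent to both vertices of $A_k(a)$, and
\cref{obs:basic}(a) applies.

\subparagraph*{Step 3: $I$ separates no rivals.}
Consider a color with cell $(i,j)$. If $k=2$, concatenate the diagonals $(i,j)$
and $(i+1,j)$ at their common endpoint. If $k\ge3$, do the same with $(i,j)$
and $(i,j+1)$. After lifting, we obtain a sequence of guide points in which
consecutive points have distance~$1$ and the $k$-th coordinate increases by~$1$
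in each step. By (M1), the marks increase along this sequence. Let $o$ be the
lift of the common endpoint. For every vertex $v$ of the given color, $R(v)$
has a corner on each of the two diagonals. By (M2), $I(v)$ contains a mark that
is at most $\gamma(o)$ and a mark that is at least $\gamma(o)$. Thus, the
intervals of all vertices of this color contain $\gamma(o)$.

Next, consider two funnel vertices with positions in $\{t,t+1\}$. By (M2), both
their intervals contain the mark of the lift of $X_{2,3}(4t+2)$.

\subparagraph*{Wrap-up.}
No member of $\Lambda_2\cup\dots\cup\Lambda_d$ separates a pair of rivals.
Every such pair is a non-edge and is thus separated by at least two members of
the cover. These must be the two members of~$\Lambda_1$.
\end{proof}

\subsection{Hardness of Boxicity and Dimension}\label{sub:wrapup}

It remains to represent $G_d$ when $S$ has a solution. For the result on
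posets, we need a representation that is \emph{proper}, that is, in which no
box contains the box of another vertex.

\begin{lemma}\label{lem:construct}
If $S$ is a yes-instance, then $G_d$ has a proper $d$-box representation.
\end{lemma}

\begin{proof}
We extend the assignment $I$ from \cref{lem:standard} to $H^+$ by
$I(v^*)=I(v)$ and
\[
 I(\ell_t)=[-2,\,-\tfrac1t],\qquad
 I(c_t)=[-\tfrac1t,\,4n+1+\tfrac1t],\qquad
 I(r_t)=[4n+1+\tfrac1t,\,4n+3].
\]
Let $\varphi$ be an increasing affine map that sends $[-2,4n+3]$ into $(0,1)$.
We represent each vertex $v$ of $H^+$ by
$\varphi(I(v))\times Y(v)\times Z(v)^{d-2}$ and each scaffold vertex by its
cube.

\subparagraph*{Adjacencies.}
The first side of a cube either contains $(0,1)$ or is disjoint from it. Hence,
all pairs that involve a scaffold vertex are represented correctly. By
\cref{lem:sections}, vertices of $H^+$ with disjoint cross-sections are not
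adjacent. So let $u$ and $v$ have intersecting cross-sections. We show that
they are adjacent if and only if $I(u)$ and $I(v)$ intersect.

Suppose first that $u$ and $v$ are colored, so their colors are equal or
linked. If they come from the same path of $H$, then by (S1) their intervals
intersect exactly if they are close, that is, exactly if they are adjacent. If
they come from different paths, then they are not close. Thus, they are not
adjacent and have the same color. Their intervals are disjoint by (S3) if one
of them is a frame vertex, and by (S2) otherwise.

Now suppose that $u$ is a funnel vertex. Then $v$ is close to $u$ and is a
funnel vertex or has color~$0$. Among the intervals of funnel vertices and of
vertices of color~$0$, the interval $I(\ell_t)$ intersects exactly those of all
$\ell_{t'}$, of all $c_{t'}$ with $t'\le t$, and of~$f_0$. The same holds for
$I(r_t)$, with $r_{t'}$ and $f_{4n}$ in place of $\ell_{t'}$ and~$f_0$.
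Moreover, $I(c_t)$ intersects the intervals of all $c_{t'}$ and of all vertices
of color~$0$. For close pairs, these are precisely the edges listed in
\cref{sub:funnel}.

\subparagraph*{Properness.}
The cubes are distinct and congruent. The box of a vertex of $H^+$ is shorter
than a cube in the first coordinate and longer in the second. It thus suffices
to consider two vertices of~$H^+$.

The center of the cross-section of a colored vertex lies in the home of no
vertex of another color and of no funnel vertex. Two vertices of the same color
have different positions, so one cross-section is wider and the other is
taller. Hence, the box of a colored vertex is contained in no other box.

The interval of a funnel vertex is not contained in the interval of a colored
vertex, nor in that of another funnel vertex with the same position. Funnel
vertices with different positions have distinct congruent cross-sections.
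Hence, the box of a funnel vertex is contained in no other box either.
\end{proof}

\thmbandwidth*

\begin{proof}
By \cref{lem:bw}, $G_d$ has bandwidth at most $w_d$. If $S$ is a yes-instance,
then $\boxi(G_d)\le d$ by \cref{lem:construct}. If $\boxi(G_d)\le d$, then
$G_d$ has a two-sided cover, and $S$ is a yes-instance by
\cref{lem:rigid,lem:rivals}.
\end{proof}

\thmposet*

\begin{proof}
Let $P$ be the poset with elements $v^-$ and $v^+$ for $v\in V(G_3)$ whose only
relations are $u^-<v^+$ for $u=v$ and for adjacent $u$ and~$v$. It has
height~$2$. Replacing each vertex $v$ by $v^-,v^+$ in the order from
\cref{lem:bw} shows that its cover graph has bandwidth at most $w=2w_3+1$.

\subparagraph*{\textsc{3-Partition} of $S$ $\Rightarrow$ $\dim(P)\le6$.}
Take the three assignments of the representation from \cref{lem:construct} and
their mirror images. For each of these six assignments $I$, place $v^-$ at
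$\min I(v)$ and $v^+$ at $\max I(v)$. Order the elements from left to right,
breaking ties such that left endpoints come first. This is a linear extension
of~$P$.

Let $u\ne v$. If $u$ and $v$ are not adjacent, then $u\prec v$ holds in one
assignment and $v\prec u$ in another, so $u^-$ and $v^+$ occur in both orders.
Moreover, the box of $v$ is not contained in the box of~$u$. Thus, some
assignment has $\min I(v)<\min I(u)$. It puts $v^-$ before $u^-$, and its
mirror image puts $u^+$ before~$v^+$. Exchanging $u$ and $v$ gives the opposite
orders. Hence, the six linear extensions form a realizer.

\subparagraph*{$\dim(P)\le6$ $\Rightarrow$ \textsc{3-Partition} of $S$.}
Take a realizer of length six, repeating linear extensions if necessary. For
each of its members, let $I(v)$ be the interval from the rank of $v^-$ to the
rank of~$v^+$. If $u$ and $v$ are adjacent, then $u^-<v^+$ and $v^-<u^+$, so
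$I$ is an assignment of~$G_3$. If $u$ and $v$ are distinct and not adjacent,
then some member puts $u^+$ before $v^-$, which means that $u\prec v$. We thus
have a two-sided cover of~$G_3$, and $S$ is a yes-instance by
\cref{lem:rigid,lem:rivals}.
\end{proof}

\section{Concluding Remarks}

We have proved that, for every $d\ge3$, recognizing graphs of boxicity at
most~$d$ is NP-complete for graphs of bounded bandwidth. Our paths need two
coordinates to wind around an axis and a third to advance along it, so the
reductions do not cover rectangles.

\begin{open}
Can graphs of boxicity at most~$2$ be recognized in polynomial time if the
treewidth is bounded?
\end{open}

We have not tried to optimize the constants. Forests have boxicity at most~$2$,
so their boxicity is determined by an interval graph test. This leaves a gap to
\cref{thm:pathwidth}.

\begin{open}
What is the smallest $k$ such that computing the boxicity is NP-hard for graphs
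of treewidth at most~$k$?
\end{open}

Our reduction for posets spends two linear extensions on each coordinate of a
box representation.

\begin{open}
For $k\in\{3,4,5\}$, what is the complexity of deciding whether a poset whose
cover graph has bounded treewidth has dimension at most~$k$?
\end{open}

\begin{thebibliography}{99}

\bibitem{ABC11}
A.~Adiga, D.~Bhowmick, and L.~S. Chandran.
Boxicity and poset dimension.
\textit{SIAM J. Discrete Math.}, 25(4):1687--1698, 2011.

\bibitem{ACS10}
A.~Adiga, R.~Chitnis, and S.~Saurabh.
Parameterized algorithms for boxicity.
In \textit{Proc. ISAAC 2010}, volume 6506 of \textit{LNCS}, pages 366--377.
Springer, 2010.

\bibitem{BDF26}
M.~A. Bekos, T.~Depian, S.~Felsner, M.~Kaufmann, P.~Kindermann,
F.~Montecchiani, M.~E. Pavlidi, A.~Weinberger, A.~Wolff, and J.~Zink.
On the recognition of outerplanar graphs with queue number~1.
arXiv:2607.24297, 2026.

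\bibitem{BdF96}
H.~L. Bodlaender and B.~de Fluiter.
On intervalizing $k$-colored graphs for DNA physical mapping.
\textit{Discrete Appl. Math.}, 71:55--77, 1996.

\bibitem{BCJS16}
H.~Bruhn, M.~Chopin, F.~Joos, and O.~Schaudt.
Structural parameterizations for boxicity.
\textit{Algorithmica}, 74(4):1453--1472, 2016.

\bibitem{CS07}
L.~S. Chandran and N.~Sivadasan.
Boxicity and treewidth.
\textit{J. Combin. Theory Ser. B}, 97(5):733--744, 2007.

\bibitem{DGGGW26}
T.~Depian, R.~Ganian, J.~Greilhuber, M.~Gr\"undel, and S.~Wietheger.
A uniform algorithm for strict NP on bounded-treedepth graphs.
arXiv:2610.06561, 2026.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\textit{Computers and Intractability: A Guide to the Theory of
NP-Completeness}. W.~H. Freeman, 1979.

\bibitem{JMMTWW16}
G.~Joret, P.~Micek, K.~G. Milans, W.~T. Trotter, B.~Walczak, and R.~Wang.
Tree-width and dimension.
\textit{Combinatorica}, 36(4):431--450, 2016.

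\bibitem{Kra94}
J.~Kratochv\'il.
A special planar satisfiability problem and a consequence of its
NP-completeness.
\textit{Discrete Appl. Math.}, 52(3):233--252, 1994.

\bibitem{Rob69}
F.~S. Roberts.
On the boxicity and cubicity of a graph.
In \textit{Recent Progress in Combinatorics}, pages 301--310.
Academic Press, 1969.

\bibitem{Yan82}
M.~Yannakakis.
The complexity of the partial order dimension problem.
\textit{SIAM J. Algebraic Discrete Methods}, 3(3):351--358, 1982.

\end{thebibliography}
\end{document}
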